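\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Distortion of Fr\'echet Embeddings on Large Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartal, Linial, Mendel and Naor constructed $n$-point metric spaces in which every Fr\'echet embedding into $\ell_p$ has distortion $\Omega((\log n)^{1/p})$ on every subset of size $n^\delta$, provided that $\delta>1/2$. They left the range $\delta\le 1/2$ open. We show that the optimal distortion is a step function of $\delta$: it is $(\log n)^{1/(rp)+o(1)}$ whenever $r$ is a positive integer, $\frac1{r+1}\le\delta<\frac1r$ and $\delta\ne\frac12$. The bounds match up to constant factors, except for a power of $\log\log n$ when $p=1$ and $\delta=\frac1{r+1}$. At $\delta=1/2$ the exponent lies strictly between the two adjacent steps, and for $p=1$ it equals $2/3$.
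\end{abstract}

\section{Introduction}

Let $(M,d)$ be a finite metric space and let $1\le p<\infty$. The \emph{distortion} of a map $f:M\to\ell_p$ is $\dist(f)=\mathrm{Lip}(f)\cdot\mathrm{Lip}(f^{-1})$, and it is infinite if $f$ is not injective. The map is a \emph{Fr\'echet embedding} if
\[
f(x)=\bigl(\alpha_A\, d(x,A)\bigr)_{\emptyset\ne A\subset M}
\]
for some real coefficients $\alpha_A$. Up to isometry, multiples and direct sums of such maps are of the same form. A Fr\'echet embedding of a subspace extends to one of $M$. For $0<\delta\le1$ put
\[
F_p(n,\delta)=\sup_{|M|=n}\ \inf\bigl\{\dist(f|_V):\ V\subset M,\ |V|\ge n^\delta,\ f:M\to\ell_p\text{ Fr\'echet}\bigr\}.
\]
The sets $A$ are allowed to contain points outside $V$.

For fixed $p$, Bourgain's embedding \cite{bourgain} and the lower bounds for expanders \cite{llr,mat} give $F_p(n,1)=\Theta(\log n)$. If arbitrary maps are allowed, the metric Ramsey theorem \cite{ramsey,mn} provides subsets of size $n^\delta$ with bounded distortion for every $\delta<1$. Bartal, Linial, Mendel and Naor proved that Fr\'echet embeddings cannot do this.

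\begin{theorem}[\cite{blmn}]\label{thm:old}
If $1/2<\delta\le1$, then $F_p(n,\delta)\ge (C(\delta)\log n)^{1/p}$ for infinitely many $n$, where $C(\delta)>0$.
\end{theorem}

They suspected that Fr\'echet embeddings fail for $\delta\le1/2$ as well. We know of no later progress on this question. Our main result shows that the failure persists for every $\delta>0$, but at a smaller rate, and it determines that rate.

\begin{theorem}\label{thm:main}
Fix $1\le p<\infty$ and $0<\delta<1$ with $\delta\neq1/2$. Let $r$ be the integer with $\frac1{r+1}\le\delta<\frac1r$. Then, as $n\to\infty$,
\[
F_p(n,\delta)=\Theta\bigl((\log n)^{1/(rp)}\bigr),
\]
except that for $p=1$ and $\delta=\frac1{r+1}$ the lower bound is proved only up to a factor $(\log\log n)^4$.
\end{theorem}

Away from the jumps the estimates are uniform in all the parameters.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that for all $n\ge2$, $1\le p<\infty$, $0<\e<1$ and integers $r\ge1$,
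\[
F_p\Bigl(n,\frac{1-\e}{r}\Bigr)\le \frac{C}{\e^2}(\log n)^{1/(rp)},\qquad
F_p\Bigl(n,\frac{1+\e}{r+1}\Bigr)\ge \frac{\e^2}{C}(\log n)^{1/(rp)} .
\]
\end{theorem}

Take $\e=1/2$ and let $D$ exceed a suitable absolute constant. It follows that the largest subset which Fr\'echet embeddings can guarantee with distortion $D$ has size $n^{\Theta(\min\{1,\,p\log D/\log\log n\})}$. In particular, bounded distortion does not reach any fixed power of $n$.

The value excluded from Theorem~\ref{thm:main} is a true exception.

\begin{theorem}\label{thm:half}
For fixed $1\le p<\infty$ and all large $n$,
\[
\frac{(\log n)^{\frac{p+1}{p(p+2)}}}{(\log\log n)^3}\le F_p(n,1/2)\le O\Bigl((\log n)^{\frac2{2p+1}}\Bigr).
\]
\end{theorem}

Both exponents lie strictly between $\frac1{2p}$ and $\frac1p$. For $p=1$ both equal $2/3$, so in $\ell_1$ the exponent is now determined for every $\delta$. For $p>1$ and $\delta=1/2$ a gap remains.

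Section~\ref{sec:upper} contains the upper bounds, and Sections~\ref{sec:lower} and~\ref{sec:jumps} the lower bounds. We close with the questions that are left. Throughout, $L=\log n$ is the natural logarithm.

\section{The Embedding}\label{sec:upper}

By \cite[Theorem 1.1]{mn}, an $n$-point metric space has a subset $X$ of size at least $n^{1-\e}$ that is $128/\e$-equivalent to an ultrametric. Rounding up, we get an ultrametric $\rho$ on $X$ which is \emph{dyadic}, meaning that its nonzero values are powers of $2$, and
\begin{equation}\label{eq:ramsey}
|X|\ge n^{1-\e},\qquad \rho/K\le d\le\rho,\qquad K=256/\e .
\end{equation}
A \emph{$k$-ball} is an equivalence class of the relation $\rho(x,y)\le2^k$.

The plan is to embed all of $X$, and then to pass to a subset on which all pairs are stretched by comparable amounts. The next lemma makes this possible. Its random ordering is in the spirit of the rounding schemes of \cite{ckr,kt}, and its telescoping product follows \cite{mn}.

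\begin{lemma}\label{lem:two}
Let $\rho$ be a dyadic ultrametric and $\nu$ a pseudometric on a finite set $X$. Let $k$ range over a finite interval of integers such that $2^k$ takes every nonzero value of $\rho$. There are numbers $q_k(x)\ge1$ and independent random sets $S_k\subset X$ such that:
\begin{enumerate}
\item[(a)] for each $x$ there is a set of size $a(x)=\prod_kq_k(x)$ on which $\nu\le4\rho$;
\item[(b)] $\Pr[x\in S_k]=1/q_k(x)$;
\item[(c)] if $x,y\in S_k$ and $\rho(x,y)=2^k$, then $\nu(x,y)\ge2^k$.
\end{enumerate}
Consequently there are $A,B\subset X$ with $|A||B|\ge|X|$, such that $\nu\le4\rho$ on $A$ and $\nu\ge\rho$ on $B$.
\end{lemma}

\begin{proof}
Just below the interval all balls are singletons, and there we put $a_k\equiv1$. Define inductively
\[
a_k(x)=\sum_C\max\{a_{k-1}(y):\ y\in C,\ \nu(x,y)<2^k\}.
\]
Here $C$ runs over the $(k-1)$-balls inside the $k$-ball of $x$, and an empty maximum is $0$. Put $q_k=a_k/a_{k-1}$. This is at least $1$, since $y=x$ is allowed.

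We claim that the $k$-ball of $x$ contains a set $A_k(x)$ of size $a_k(x)$, on which $\nu\le4\rho$ and $\nu(x,\cdot)<2^{k+1}$. Take the union of the sets $A_{k-1}(y)$, with one maximizer $y$ from each $C$ that contributes. Its points are at $\nu$-distance less than $2^k+2^k$ from $x$. Two of them in different balls $C$ have $\rho=2^k$ and $\nu<2^{k+2}$. This proves the claim, and hence (a).

To define $S_k$, order uniformly at random the pairs $(C,s)$, where $C$ is a $(k-1)$-ball and $s\in\{1,\dots,|X|\}$. Say that $(C,s)$ \emph{touches} $x$ if $C$ lies in the $k$-ball of $x$ and contains a point $y$ with $\nu(x,y)<2^k$ and $a_{k-1}(y)\ge s$. Say that it \emph{claims} $x$ if $x\in C$ and $a_{k-1}(x)\ge s$. Exactly $a_k(x)$ pairs touch $x$, and $a_{k-1}(x)$ of these claim it. Put $x$ in $S_k$ if the first pair that touches $x$ claims it. This gives (b).

Suppose that (c) fails for $x,y$. The first pair touching $x$ claims $x$, so it touches $y$. The same holds with $x$ and $y$ exchanged, so the two first pairs coincide. This is impossible, as $x$ and $y$ lie in different $(k-1)$-balls.

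Finally, $B=\bigcap_kS_k$ has expected size at least $|X|/\max_xa(x)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
Take $X$ as in \eqref{eq:ramsey}. Call a $(k-1)$-ball \emph{light} if it holds at most half of the points of the $k$-ball around it. Let $f$ have one coordinate $d(\cdot,X\setminus C)$ for each light ball $C$, and put $\nu(x,y)=\|f(x)-f(y)\|_p$.

A point lies in at most $\log_2n$ light balls, so $\nu\le Rd$ with $R=(2\log_2n)^{1/p}$. If $\rho(x,y)=2^k$, then the $(k-1)$-ball of $x$ or of $y$ is light, and its coordinate gives $\nu(x,y)\ge2^k/K$. Thus $\rho/K\le\nu\le R\rho$.

Put $t_s=(KR)^{s/r}/K$ and $X_r=X$. For $s=r-1,\dots,1$ apply Lemma~\ref{lem:two} to $\rho$ and $\nu/t_s$ on $X_{s+1}$. We obtain $X_s,B_s\subset X_{s+1}$ with $|X_s||B_s|\ge|X_{s+1}|$, such that $\nu\le4t_s\rho$ on $X_s$ and $\nu\ge t_s\rho$ on $B_s$. Let $B_0=X_1$. Then $\prod_{s<r}|B_s|\ge|X|$, so some $B_s$ has at least $n^{(1-\e)/r}$ points. On this set $t_sd\le\nu\le4t_{s+1}Kd$, so the distortion is at most $4K(KR)^{1/r}\le4K^2R^{1/r}$.
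\end{proof}

At $\delta=1/2$ we must win back the points lost in \eqref{eq:ramsey}. We use two more known results.
\begin{itemize}
\item Suppose that for each $k\in\Z$ the space $X$ can be partitioned into sets of diameter at most $2^k$ whose mutual distances are at least $2^k/K$. Then $X$ has a Fr\'echet embedding into $\ell_p$ with distortion $O(K^{1-1/p}(\log|X|)^{1/p})$. This is a special case of the padded embedding theorem of \cite{klmn}, whose proof constructs a Fr\'echet embedding.
\item For $\Delta>0$ and $0<\theta\le1/8$ there is a random partition of $X$ into sets of diameter at most $\Delta$, in which each closed ball $B(x,\theta\Delta)$ lies in a single part with probability at least $(|B(x,\Delta/8)|/|B(x,\Delta)|)^{16\theta}$ \cite[Lemma 3.1]{mn}.
\end{itemize}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:half}]
Use \eqref{eq:ramsey} with $K=L^{1/(2p+1)}$. We look for $\sqrt n$ points with distortion $O(K^2)$. The first result above, applied to the $k$-balls, gives a Fr\'echet embedding $f$ of $X$ whose induced metric $\nu$ satisfies $d\le\nu\le O(K^3)d$. Apply Lemma~\ref{lem:two} to $\rho$ and $\nu/K$. On the sets in (a) we have $\nu\le4K^2d$. We may therefore assume that $a(x)<\sqrt n$ for all $x$.

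We shall ignore the sets $S_k$ at a few random scales, and add new coordinates for those scales. Cut $\Z$ into blocks of $b=\lceil\log_2K\rceil+4$ consecutive integers. Mark each block independently with probability $\mu=2100/K$. Let $I$ be the union of the marked blocks, and let $J=I\cup(I-b)$. Put
\[
v_j(x)=\log\frac{|B(x,2^{j+4})|}{|B(x,2^{j-3})|},\qquad N(x)=|\{j\in J:\ v_j(x)\ge\log2\}|,
\]
with balls taken in $(X,d)$. Since $\sum_jv_j(x)\le7L$, at most $11L$ indices have $v_j(x)\ge\log 2$. Hence the expectation of $N(x)$ is at most $2b+22\mu L\le24\mu L$, even if we condition on one block being marked. So the event $E_x=\{N(x)\le48\mu L\}$ has probability at least $1/2$, with or without this conditioning.

Choose independent partitions $\mathcal P_j$ as above, with $\Delta=2^j$ and $\theta=2^{-12}$. Let $V$ consist of the points $x$ such that $E_x$ holds, $x\in S_k$ for all $k\notin I$, and $B(x,\theta2^j)$ lies in one part of $\mathcal P_j$ for all $j\in J$. Given the marks,
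\[
\Pr[x\in V\mid I]\ge\frac{1_{E_x}}{a(x)}\exp\Bigl(\sum_{k\in I}\log q_k(x)-16\theta\sum_{j\in J}v_j(x)\Bigr).
\]
Conditioned on $E_x$, the first sum has expectation at least $\frac\mu2\log a(x)$, and the second at most $28\mu L$. Jensen's inequality gives
\[
\Pr[x\in V]\ge\tfrac12\,a(x)^{-1+\mu/2}\,n^{-448\theta\mu}\ge\tfrac12\,n^{-1/2+\mu/8}.
\]
As $|X|\ge n^{1-256/K}$, some outcome has $|V|\ge\sqrt n$ when $n$ is large.

Let $f'$ have a coordinate $d(\cdot,X\setminus C)$ for each $j\in J$ and each part $C\ne X$ of $\mathcal P_j$ on which $v_j\ge\log2$ everywhere. At most $N(x)$ coordinates are nonzero at $x$. So on $V$ the Lipschitz constant of $f'$ is at most $(96\mu L)^{1/p}=O(K^2)$, and that of $(f/K)\oplus f'$ is also $O(K^2)$.

Let $x,y\in V$ with $\rho(x,y)=2^k$. If $k\notin I$, then $\nu(x,y)/K\ge d(x,y)$ by (c). If $k\in I$, choose $j$ with $2^{j+2}<d(x,y)\le2^{j+3}$. Then $k-b\le j\le k$, so $j\in J$. The balls $B(x,2^{j+1})$ and $B(y,2^{j+1})$ are disjoint, and we may assume that the first has no more points than the second. Let $C$ be the part of $\mathcal P_j$ containing $x$. For $z\in C$, the ball $B(z,2^{j-3})$ lies in the first of these balls, while $B(z,2^{j+4})$ contains both. Hence $v_j(z)\ge\log2$. Also $y\notin C$. So $C$ gives a coordinate of $f'$, which separates $x$ and $y$ by at least $\theta2^j\ge\theta d(x,y)/8$.
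\end{proof}

\section{The Construction}\label{sec:lower}

Our spaces consist of strings, and the scale drops sharply from each letter to the next. The data are $N$ \emph{levels}. Level $j$ carries:
\begin{itemize}
\item a finite metric space $(Y_j,d_j)$ of at least two \emph{symbols}, in which different pairs of distinct symbols have different distances;
\item for each $i<j$, an injective $\frac12$-Lipschitz function $\phi_{ij}:Y_j\to\R$.
\end{itemize}
Only differences of values of $\phi_{ij}$ will matter, so we add constants to make these functions nonnegative. The set of points is $Z=Y_1\times\dots\times Y_N$.

Here is the idea. The distance between two strings that first differ at level $i$ depends on their later letters through the functions $\phi_{ij}$. So the weight that an embedding spends on separating early letters also pulls later letters apart, at a rate given by the slope of $\phi_{ij}$. A block of levels with a common slope is embedded at no further cost only while the accumulated weight lies in a certain window. Above the window the block cannot vary at all. Below it, each choice of a letter must be paid for with more weight. We use $r+1$ blocks with disjoint windows, so that a subset can use only one of them freely. Two ingredients come from \cite{blmn}: the dependence on later letters generalizes the tails used there, and the distinct distances serve, as they do there, to control very large coefficients.

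\subsubsection*{The tree and the metric}

Write $x|_j$ for the prefix of $x$ of length $j$. Prefixes are the vertices of a rooted tree, and we identify a vertex with the set of points below it. A vertex $u$ of length $j-1$ is \emph{at level $j$}, and its children are $ua$ for $a\in Y_j$. Two points \emph{split} at their last common vertex.

Enumerate the internal vertices in order of nondecreasing length, and give the $s$-th vertex $u$ the scale $\Delta_u=\lambda^s$. If $x$ and $y$ split at a vertex $u$ at level $i$, put
\[
d(x,y)=\Delta_ud_i(x_i,y_i)+T_i(x)+T_i(y),\qquad T_i(x)=\sum_{j>i}\Delta_{x|_{j-1}}\phi_{ij}(x_j).
\]
Fix $p$ and $D\ge1$. The number $\lambda>0$ is chosen last, and sufficiently small. In Lemmas~\ref{lem:metric} and~\ref{lem:key}, implied constants depend only on the data, $p$ and $D$.

\begin{lemma}\label{lem:metric}
The function $d$ is a metric. Let $x\notin A\ne\emptyset$. Let $v$ be the last vertex on the path to $x$ that meets $A$, and let $i$ be its level. Then
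\begin{equation}\label{eq:near}
d(x,A)=\Delta_v\bigl(d_i(x_i,c)+O(\lambda)\bigr)\quad\text{for some $c$ such that $vc$ meets $A$.}
\end{equation}
If $y$ splits from $x$ at a vertex $u$ at level $j>i$, then
\begin{equation}\label{eq:far}
|d(x,A)-d(y,A)|=(1+O(\lambda))\,\Delta_u\,|\phi_{ij}(x_j)-\phi_{ij}(y_j)| .
\end{equation}
\end{lemma}

\begin{proof}
If $x,y$ split at $u$ at level $j$, then $d(x,y)=(1+O(\lambda))\Delta_ud_j(x_j,y_j)$. For $i<j$, injectivity of $\phi_{ij}$ gives
\[
|T_i(x)-T_i(y)|=(1+O(\lambda))\Delta_u|\phi_{ij}(x_j)-\phi_{ij}(y_j)|\le d(x,y).
\]
The triangle inequality is clear for three points that split pairwise at one vertex. Otherwise some $z$ splits from $x,y$ at a level $i<j$. Then $d(x,y)\le d(x,z)$ and $d(x,z)-d(y,z)=T_i(x)-T_i(y)$, which suffices.

The point of $A$ nearest to $x$ lies in $v$, because earlier vertices have much larger scales. This gives \eqref{eq:near}. The same is true for $y$, so $d(x,A)-d(y,A)=T_i(x)-T_i(y)$, which gives \eqref{eq:far}.
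\end{proof}

From now on $f$ is a Fr\'echet embedding of $Z$, and $V\subset Z$ is a set of at least two points on which $d(x,y)\le\|f(x)-f(y)\|_p\le Dd(x,y)$. Suppose that $|Z|\ge n$ and that every such $V$ has fewer than $n^\delta$ points. Then any $n$-point subspace of $Z$ shows that $F_p(n,\delta)\ge D$.

For a vertex $u$ of length $j-1$ and for $i<j$, let $w_i(u)$ be the sum of $|\alpha_A|^p$ over the sets $A$ that meet $u|_{i-1}$ and miss $u|_i$. Put
\[
\omega(u)=\Bigl(\sum_{i<j}w_i(u)\Bigr)^{1/p},\qquad
\psi_u(a,b)=\Bigl(\sum_{i<j}w_i(u)|\phi_{ij}(a)-\phi_{ij}(b)|^p\Bigr)^{1/p}.
\]
A symbol $a$ is \emph{present} at $u$ if $ua$ meets $V$. It is \emph{paid} if $w_j(ua)\ge8^{-p}$. It is \emph{free} if it is not paid and $|ua\cap V|\ge2$. Along a path $\omega$ does not decrease, and the path to $u$ has at most $(8\omega(u))^p$ paid steps.

\begin{lemma}\label{lem:key}
Let $u$ be at level $j$, and let $a\ne b$ be symbols.
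\begin{enumerate}
\item[(i)] If $a,b$ are present at $u$, then $\psi_u(a,b)\le2D\,d_j(a,b)$.
\item[(ii)] If $a,b$ are free at $u$, then $\psi_u(a,b)\ge\frac12d_j(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $x\in ua\cap V$ and $y\in ub\cap V$. By \eqref{eq:far}, the coordinates of $f(x)-f(y)$ indexed by sets that miss $u$ have norm $(1+O(\lambda))\Delta_u\psi_u(a,b)$. This proves (i).

Now let $a,b$ be free. The sets that meet $u$ but miss $ua$ or $ub$ contribute a norm of at most $(2\cdot8^{-p})^{1/p}d(x,y)\le d(x,y)/4$. For every remaining set $A$ we show that
\begin{equation}\label{eq:small}
|\alpha_A|\,d(x,A)=O(\lambda\Delta_u).
\end{equation}
The same then holds for $y$. Since the number of sets does not depend on $\lambda$, (ii) follows.

We may assume that $x\notin A$. Let $v$ be the last vertex on the path to $x$ that meets $A$. Choose $z\in ua\cap V$ other than $x$, and let $x,z$ split at $v'$. Both $v$ and $v'$ lie in $ua$, so their scales are at most $\lambda\Delta_u$. We claim that
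\begin{equation}\label{eq:gap}
|d(x,A)-d(z,A)|=\Omega(\min\{\Delta_v,\Delta_{v'}\}).
\end{equation}
Given this, the bound $\|f(x)-f(z)\|_p=O(\Delta_{v'})$ yields $|\alpha_A|\Delta_v=O(\max\{\Delta_v,\Delta_{v'}\})$, and \eqref{eq:small} follows.

If $v'$ is strictly below $v$, then \eqref{eq:gap} follows from \eqref{eq:far}. Otherwise $v\subset v'$. If $z\in A$, use \eqref{eq:near}. If not, let $v''$ be the last vertex on the path to $z$ that meets $A$. When $v''\ne v$, their scales differ by a factor of at least $1/\lambda$, and \eqref{eq:near} again gives \eqref{eq:gap}. When $v''=v$, we have $v=v'$, say at level $i$. Up to $O(\lambda\Delta_v)$, the two distances are then $\Delta_vd_i(x_i,c)$ and $\Delta_vd_i(z_i,c')$ with $c,c'\notin\{x_i,z_i\}$. The pairs $\{x_i,c\}$ and $\{z_i,c'\}$ are different, so their distances differ.
\end{proof}

It remains to count. For $x\in V$, let $\beta(x)$ be the last level at which two symbols are present on the path to $x$. Then $x|_{\beta(x)}$ determines $x$, and every step before level $\beta(x)$ is free or paid.

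Consider $N'$ consecutive levels, each with at most $y$ symbols. Suppose that at most $b_j\ge1$ symbols are designated at each vertex at level $j$. For $0<P\le N'y$, the number of paths through these levels that start at a given vertex and use at most $P$ undesignated symbols is at most
\begin{equation}\label{eq:count}
\sum_{i\le P}\binom{N'}{i}y^i\prod_jb_j\le\Bigl(\frac{eN'y}{P}\Bigr)^P\prod_jb_j .
\end{equation}
If $b_j=|Y_j|$ we designate all symbols. Otherwise we designate the free symbols, wherever there are at most $b_j$ of them. Thus, to apply \eqref{eq:count} before level $\beta(x)$, it suffices to bound the number of free symbols along the path and the number of paid steps.

A \emph{plain level of slope $\sigma\le\frac12$} has $Y_j=\{0,1\}$, $d_j(0,1)=1$ and $\phi_{ij}(a)=\sigma a$. At such a level $\psi_u(0,1)=\sigma\omega(u)$. We always write
\[
Q=256D,\qquad \sigma_t=\tfrac14Q^{t-r}.
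\]
If $\beta(x)$ is a plain level of slope $\sigma_t$, then Lemma~\ref{lem:key}(i) shows that on the path to $x$, up to that level,
\begin{equation}\label{eq:window}
\omega\le2D/\sigma_t,\quad\text{and there are at most }Q^{(r-t+1)p}\text{ paid steps.}
\end{equation}
By Lemma~\ref{lem:key}(ii), each earlier plain level of slope at most $\sigma_t/Q$ then has at most one free symbol on this path.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}]
Let $D=\e^2L^{1/(rp)}/C$. We may assume that $D\ge1$. Divide $N=\lceil\log_2n\rceil$ plain levels into consecutive blocks $B_0,\dots,B_r$, each of length at most $\lceil N/(r+1)\rceil$. Give $B_t$ the slope $\sigma_t$.

Put $P=Q^{rp}$. For any prescribed $c>0$, a large enough $C$ gives
\[
1\le P\le(256/C)^r\e^2L\le c\,\e^2N/(r+1)^2 .
\]
By \eqref{eq:window} and \eqref{eq:count}, at most $(2eN/P)^P2^{|B_t|}$ points have $\beta(x)\in B_t$. Since $\sqrt{PN}\ge r+1$ and $P\log(2eN/P)=O(\sqrt{PN})$, we get
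\[
\log_2|V|\le\frac{\log_2n}{r+1}+O(\sqrt{PN})<\frac{(1+\e)\log_2n}{r+1},
\]
provided that the absolute constant $c$ is small.
\end{proof}

\section{The Construction at the Jumps}\label{sec:jumps}

When $\delta=\frac1{r+1}$, a single block already supplies about $n^\delta$ points. We now add levels at which a small fraction of the symbols must be discarded. They are modeled on the double cover of the circle, which has no continuous section.

A \emph{unit} has integer parameters $g\ge1$, $m\ge4$, and real parameters with
\[
0<\tau\le\sigma\le\frac1{4Q},\qquad (2/\tau)^p\le g/100 .
\]
It consists of $2g$ \emph{guards} of color $1$, then $2g$ guards of color $2$, then $g$ \emph{circle levels}. The unit comes with its own coloring $\chi$, by colors $1$ and $2$, of all levels up to its end. This coloring gives the guards their stated colors. Let $\omega_c(u)$ be defined like $\omega(u)$, using only levels of color $c$, and put $\omega_*=\min\{\omega_1,\omega_2\}$.
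\begin{itemize}
\item At a circle level $Y_j=\Z/2m\Z$. Let $z_a$ be the unit complex number of argument $\pi a/m+\theta_0$. Put
\[
d_j(a,b)=|z_a^2-z_b^2|+\eta_{\{a,b\}}\quad(a\ne b),\qquad \eta_{\{a,b\}}\in[1/Q,2/Q].
\]
Put $\phi_{ij}(a)=\sigma\operatorname{Re}z_a$ if $\chi(i)=1$, and $\phi_{ij}(a)=\sigma\operatorname{Im}z_a$ if $\chi(i)=2$. These functions are $2Q\sigma$-Lipschitz. Generic choices of $\theta_0$ and the $\eta$'s make them injective and make the distances distinct.
\item At a guard of color $c$, $Y_j=\{0,1\}$ and $d_j(0,1)=1$. Put $\phi_{ij}(a)=\tau a$ if $\chi(i)=c$, and $\phi_{ij}(a)=\tau'a$ otherwise.
\end{itemize}
If two symbols are present at a vertex of a circle level, then Lemma~\ref{lem:key}(i) and injectivity bound $\omega$ there in terms of $D$ and the circle data. We choose $0<\tau'\le\tau$ so small that $\tau'\omega<1/4$ at all such vertices.

\begin{lemma}\label{lem:circle}
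The following hold at each vertex of a circle level.
\begin{enumerate}
\item[(a)] If $\sigma\omega<1/2$, at most two symbols are free. If $Q\sigma\omega<1/4$, at most one is free.
\item[(b)] If $\sigma\omega_*\ge1/4$, at most $m$ symbols are present. If in addition $m\sigma\omega_*\ge16D$, at most $m-1$ are present.
\item[(c)] If $m\le Q$ and two symbols are present, then $\sigma\omega_*\le9D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We combine Lemma~\ref{lem:key} with
\[
\sigma\omega_*|z_a-z_b|/\sqrt2\le\psi_u(a,b)\le\sigma\omega|z_a-z_b| .
\]
(a) Among any three symbols, two satisfy $|z_a+z_b|\ge1$, and hence $|z_a-z_b|\le d_j(a,b)$. For the second assertion use $|z_a-z_b|\le2Qd_j(a,b)$.

(b) Let $S$ be the set of present symbols. If $b=a+m$, then $\psi_u(a,b)\ge1/4$ while $2Dd_j(a,b)\le1/64$. So $S\cap(S+m)=\emptyset$ and $|S|\le m$. If $b=a+m+1$, then under the additional hypothesis
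\[
2Dd_j(a,b)\le4\pi D/m+1/64<\sigma\omega_*\le\psi_u(a,b).
\]
So $S\cap(S+m+1)=\emptyset$ as well. If $|S|=m$, then $S+m$ and $S+m+1$ both equal the complement of $S$. This gives $S+1=S$, which is absurd.

(c) Here $|z_a-z_b|\ge2/m\ge2/Q$, so $d_j(a,b)\le3|z_a-z_b|$. Hence $\sigma\omega_*\le6\sqrt2D$.
\end{proof}

The guards ensure that both colors carry weight.

\begin{lemma}\label{lem:unit}
Let $u$ be a vertex at the first level of a unit. At most $4(16m)^g$ of the vertices $5g$ levels below $u$ meet $V$. This bound improves to $4(16(m-1))^g$ if
\begin{equation}\label{eq:tight}
m\sigma\max\{\omega_*(u),1/(4\tau)\}\ge16D .
\end{equation}
\end{lemma}

\begin{proof}
Group these vertices by their ancestor $v$, which is $4g$ levels below $u$. There are $16^g$ choices of $v$. Those with only one descendant to be counted contribute at most $16^g$. For any other $v$, two symbols are present at some circle level below it. So $\tau'\omega(v)<1/4$, and every step from $u$ to $v$ is free or paid.

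Suppose that $\omega_c(v)<1/(4\tau)$ for some color $c$. At each guard of color $c$ on the path to $v$ we have $\psi\le\tau\omega_c+\tau'\omega<1/2$, so at most one symbol is free. At most $(2/\tau)^p\le g/100$ of these steps are paid. By \eqref{eq:count}, such vertices $v$ contribute at most
\[
2\cdot4^g(400e)^{g/100}(2m)^g\le2(9m)^g\le2(16(m-1))^g .
\]
For the remaining $v$ we have $\omega_*(v)\ge\max\{\omega_*(u),1/(4\tau)\}$. By Lemma~\ref{lem:circle}(b) they contribute at most $(16m)^g$, and at most $(16(m-1))^g$ under \eqref{eq:tight}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:half}]
Let $n$ be large, and put
\[
D=L^{\frac{p+1}{p(p+2)}}(\log L)^{-3},\qquad m=\lceil L^{1/(p+2)}\rceil,\qquad P=Q^p .
\]
Let $g$ be the largest integer with $4(16(m-1))^g<\sqrt n/2$. Then $g=\Theta(L/\log L)$ and $P\log(10egm)=o(g/m)$. Let $h$ be the largest integer with $2^{g+h}(10egm)^P<\sqrt n/2$.

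The space consists of one unit, with $\sigma=1/(4Q)$ and $\tau=2(100/g)^{1/p}$, followed by $h$ plain levels of slope $1/4$. We have $Q\tau=o(1)$ and $Q^2\tau=o(m)$. So the parameters are admissible and \eqref{eq:tight} holds.

By Lemma~\ref{lem:unit}, fewer than $\sqrt n/2$ points have $\beta(x)$ in the unit. If $\beta(x)$ is a plain level, then $\omega\le8D$ up to that level, and there are at most $P$ paid steps. On the path to $x$, each guard then has at most one free symbol and each circle level at most two. By \eqref{eq:count}, there are fewer than $\sqrt n/2$ such points. Thus $|V|<\sqrt n$. On the other hand, maximality of $g$ and $h$ gives
\[
|Z|=(16m)^g2^{g+h}\ge e^{g/m}\cdot\frac{\sqrt n}{128m}\cdot\frac{\sqrt n}{4(10egm)^P}\ge n .\qedhere
\]
\end{proof}

At the other jumps the loss must also outweigh the gain from paid steps, whose number may lie anywhere in a wide range. We use several units for each order of magnitude of that number.

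\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:uniform} gives the upper bound, and also the lower bound when $\delta>\frac1{r+1}$. So let $\delta=\frac1{r+1}$ with $r\ge2$. For $p>1$ let $\e$ be a small constant, to be chosen, with $2^p\e\le10^{-3}$. For $p=1$ let $\e=(\log L)^{-7}$. We take $n$ large, and implied constants depend only on $p$ and $r$. Put
\begin{gather*}
H=\frac{\log_2n}{r+1},\qquad Q=256D=(\e H)^{1/(rp)},\\
k_0=\lceil\log_2(1/\e)\rceil,\qquad k_1=\lceil\log_2(Q^p/\e)\rceil,\qquad \Gamma=k_12^{-k_1}H .
\end{gather*}
This $D$ is the required lower bound. We have $k_1=\Theta(\log L)$, $2^{k_1}=o(H)$, $\Gamma\ge L^{1/3}$ and $\Gamma=o(H)$.

The space consists of a plain block $B_0$, then the units, then plain blocks $B_1,\dots,B_r$. The block $B_t$ has length $h_t$, and for $t\ge1$ it has slope $\sigma_t$. There is one unit for each pair $(k,\kappa)$ with $k_0\le k\le k_1$ and $1\le\kappa\le k$. Its parameters are
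\[
\sigma=\tau=\sigma_1,\qquad g_k=\lfloor c_0Hk^{-4}\rfloor,\qquad m_k=\min\bigl\{\lfloor Q\rfloor,\ 4\lceil(\e k2^k)^{1/p}\rceil\bigr\}.
\]
These are admissible, since $(2/\sigma_1)^p=8^p\e H/Q^p=o(g_k)$. This unit colors level $i\in B_0$ by the $\kappa$-th binary digit of $i$ from the right. Levels whose color has not been specified are colored arbitrarily.

Choose the slope of $B_0$ so small that its product with $\omega$ is less than $1/2$ at every later vertex where two symbols are present. Lemma~\ref{lem:key}(i) makes this possible. Thus, if $\beta(x)\notin B_0$, each level of $B_0$ has at most one free symbol on the path to $x$.

Let $G=\sum g_k$ and $E=\sum g_k\log_2(16m_k)$, where both sums are over all units. Since $\log_2m_k\le3+2k$, a small absolute constant $c_0$ ensures that $E+G\le H/100$. Also $m_k\le8(\e k2^k)^{1/p}$, so
\begin{equation}\label{eq:loss}
\frac{g_k/m_k}{k2^{-k}H}\ge\frac{c_0}{16}\,\e^{-1/p}k^{-6}2^{k(1-1/p)}\ge C_2\qquad(k_0\le k\le k_1).
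\end{equation}
Here $C_2$ is any prescribed constant. For $p>1$ this is achieved by taking $\e$ small, and for $p=1$ it holds because $k_1=O(\log L)$. With a constant $C_1$ to be chosen, put
\[
h_0=\lfloor H-C_1\Gamma\rfloor,\quad h_1=\lceil(r+1)H-rh_0-E\rceil,\quad h_2=h_0-G,\quad h_t=h_0\ \ (t\ge3).
\]
Then $\log_2|Z|=rh_0+E+h_1\ge\log_2n$. We count the points of $V$ according to $\beta(x)$.

\smallskip
\emph{Case 1: $\beta(x)\in B_0$.} There are at most $2^{h_0}$ such points.

\smallskip
\emph{Case 2: $\beta(x)$ lies in a unit.} Apply Lemma~\ref{lem:key}(i) if this level is a guard, and Lemma~\ref{lem:circle}(c) otherwise. Some color $c$ of the unit has $\omega_c\le9D/\sigma_1$ there. So at most $2^p\e H\le H/1000$ levels of that color in $B_0$ are paid. Each color occupies at least $h_0/2-2^{k_1}\ge0.4H$ levels of $B_0$. Summing \eqref{eq:count} over the digit and the color, the number of such points is at most
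\[
2k_1\,2^{0.6H}(2000e)^{H/1000}\,2^{E+G}\le2^{0.7H}.
\]

\emph{Case 3: $\beta(x)\in B_t$ with $t\ge2$.} By \eqref{eq:window}, each plain level before $B_t$ and each guard has at most one free symbol on the path to $x$. By Lemma~\ref{lem:circle}(a), each circle level has at most two if $t=2$, and at most one if $t\ge3$. There are at most $Q^{(r-1)p}\le2^{1-k_1}H$ paid steps. By \eqref{eq:count}, there are at most $2^{h_0+O(\Gamma)}$ such points.

\smallskip
\emph{Case 4: $\beta(x)\in B_1$.} Let $P$ be the number of paid steps of $x$ in $B_0$. By \eqref{eq:window}, $P\le\e H<2^{3-k_0}H$. Let $k$ be the largest integer in $[k_0,k_1]$ with $P<2^{3-k}H$. By \eqref{eq:count}, at most $2^{8k2^{-k}H}$ prefixes $x|_{h_0}$ lead to a given $k$. We claim that below each such prefix some unit $(k,\kappa)$ satisfies \eqref{eq:tight}.

If $m_k=\lfloor Q\rfloor$, this holds because $m_k/4\ge16D$. This covers $k=k_1$. Otherwise $P\ge2^{2-k}H$, so no residue class modulo $2^k$ contains more than half of the paid levels. For each of the last $k$ digits, take its majority value among the paid levels. At least $P/2$ paid levels disagree with this pattern. Hence some digit $\kappa\le k$ takes each of its two values on at least $P/(2k)$ paid levels. For the unit $(k,\kappa)$ this gives $\omega_*\ge\frac18(2^{-k}H/k)^{1/p}$. As $\sigma_1=64D(\e H)^{-1/p}$, we obtain $m_k\sigma_1\omega_*\ge32D$, and the claim follows.

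There are at most $k_1^2$ units. By Lemma~\ref{lem:unit}, each prefix extends to at most $4^{k_1^2}2^{E-g_k/m_k+h_1}$ points in this case. Now use \eqref{eq:loss}, the inequality $k2^{-k}H\ge\Gamma$, and $E+h_1\le H+r(C_1\Gamma+1)+1$. For $C_2\geq 8$, the total number of points in this case is at most
\[
k_14^{k_1^2}\,2^{E+h_1-(C_2-8)\Gamma}\le2^{H+(rC_1-C_2+O(1))\Gamma}.
\]

Choose $C_1$ large, then $C_2$ large, and then, if $p>1$, $\e$ small. Each of the $r+2$ classes of points now has at most $2^{H-\Gamma}$ elements. Therefore $|V|<2^H=n^{\delta}$.
\end{proof}

\section{Discussion}

We have not determined the exponent of $F_p(n,1/2)$ for $p>1$. In Hilbert space, Theorem~\ref{thm:half} places it between $3/8$ and $2/5$, whereas the adjacent steps are $1/4$ and $1/2$. The special role of $\delta=1/2$ can be seen in the proofs. With two windows, the points lost in passing to an ultrametric can be won back by a few extra coordinates. With three or more, the units of Section~\ref{sec:jumps} make the loss in an intermediate window larger than this gain.

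For $p=1$ the exponent is known for every $\delta$. We do not know whether a power of $\log\log n$ is actually present at the jumps.

\end{document}
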